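\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbf N}
\newcommand{\bS}{\mathbf S}
\newcommand{\sT}{\mathscr T}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\bb}{\mathsf b}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\title[Second-order fluctuations of the Horton--Strahler number]{Second-order fluctuations and a law of the triple logarithm for the Horton--Strahler number of stable Galton--Watson trees}
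\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60C05, 60J80, 60F05, 60F15, 05C05}
\keywords{Horton--Strahler number, register function, stable trees, Marchal's algorithm, min-plus recursion}

\begin{document}

\begin{abstract}
Khanfir proved that a rescaled exponential of the weighted Horton--Strahler number of a large canonical $\alpha$-stable Galton--Watson tree converges in distribution to the Strahler dilation of the stable tree. We show that the convergence is almost sure along Marchal's growth algorithm, and we determine the error. For the tree with $n$ leaves, the weighted number differs from its limiting expression by $Z_n/\ln n$, where $Z_n$ converges in law to a sum of two independent standard logistic variables, independent of the limit tree. Almost surely, the upper and lower limits of $Z_n/(\ln\ln\ln n)^2$ are $\pm3/\pi^2$. Neither the law nor the constant depends on $\alpha\in(1,2]$. The times at which the classic Horton--Strahler number increases obey the same two laws. Finally, no statistic of the discrete tree approximates the dilation at a rate faster than $1/\ln n$.
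\end{abstract}

\maketitle

\section{Introduction}

The Horton--Strahler number of a finite rooted tree is the height of the tallest perfect binary tree that embeds in it. We use the real-valued refinement introduced by Khanfir~\cite{K}.

\begin{definition}
A \emph{weighted tree} is a finite rooted plane tree whose leaves carry weights in $[0,1)$. If $t$ has one vertex, its \emph{weighted Horton--Strahler number} $\bS(t)$ is the weight of that vertex. Otherwise, let $x_1\ge x_2\ge\cdots$ be the values of $\bS$ on the subtrees rooted at the children of the root, with $x_2=-\infty$ if there is only one child, and set
\begin{equation}\label{rec}
\bS(t)=\max(x_1,1+x_2).
\end{equation}
\end{definition}

The integer part of $\bS(t)$ is the classic Horton--Strahler number. Throughout the paper,
\[
\alpha\in(1,2],\qquad q=1-\tfrac1\alpha,\qquad \gamma=\ln\tfrac1q,\qquad \delta=e^{\gamma(\alpha-1)},\qquad \kappa=\tfrac1{\alpha\gamma}.
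\]
A \emph{$\mathsf{GW}_\alpha$-tree} $\tau$ is a Galton--Watson tree whose offspring law $\mu_\alpha$ has generating function $\varphi(s)=s+\frac1\alpha(1-s)^\alpha$. It is \emph{weighted} by giving its leaves independent weights with density proportional to $e^{-\gamma w}$ on $[0,1)$. We write $\#\tau$ and $\#\partial\tau$ for its numbers of vertices and leaves.

\subsection*{Background}
Flajolet, Raoult \& Vuillemin~\cite{FRV} and Kemp~\cite{Kemp} found that the mean Horton--Strahler number of a uniform binary tree with $n$ leaves is $\log_4n$ plus a bounded oscillating term. The first-order growth was extended to conditioned Galton--Watson trees by Brandenberger, Devroye \& Reddad~\cite{BDR} in the finite variance case, and by Khanfir~\cite{K0} in stable domains of attraction. In~\cite{K}, Khanfir constructed a functional $\fs$ of rooted compact real trees, the \emph{Strahler dilation} with base $\delta$. His main result~\cite[Theorem 1.6]{K} is that, with $a_n=(n/\alpha)^{1/\alpha}$ and $n\to\infty$ in $\lfloor\alpha\rfloor\mathbb N$,
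\begin{equation}\label{source}
\Big(\frac{a_n}n\cdot\tau,\ \frac{a_n}n\,\delta^{\bS(\tau)}\Big)\ \text{ under }\P(\,\cdot\mid\#\tau=n+1)\ \xrightarrow{\ d\ }\ \big(\sT,\fs(\sT)\big).
\end{equation}
Here $\sT$ is the normalized $\alpha$-stable tree, and $c\cdot\tau$ is $\tau$ with distances multiplied by $c$. The proof ends with a compactness argument. It gives neither almost sure convergence nor an estimate of the difference between the discrete quantity and its limit. We obtain the first and find the exact size of the second.

Our methods owe several ideas to earlier work. Reduction of Galton--Watson trees by hereditary properties is studied by Duquesne \& Winkel~\cite{DW} and by Kovchegov, Xu \& Zaliapin~\cite{KXZ}. Comparing two boundary conditions on one tree is the bivariate method of Aldous \& Bandyopadhyay~\cite{AB}. Related min-max recursions are treated by Pemantle \& Ward~\cite{PW} and Martin \& Stasi\'nski~\cite{MS}, and two-threshold laws for monotone tree recursions appear in the recent preprint~\cite{LS}. The constant $3/\pi^2$ below comes from Pemantle's min-plus tree, which was solved by Auffinger \& Cable~\cite{AC}. We adapt their comparison argument in Section~\ref{sec:formula}.

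\subsection*{Heuristic discussion}
Consider two discretizations of the same tree, and two thresholds whose probabilities of being exceeded have ratio $1-d$. Let $\xi_j$ be the relative probability that, $j$ levels higher, the rarer threshold is exceeded and the other is not. We will see that $\xi_{j+1}-\xi_j\approx-\alpha\xi_j(\xi_j+d)$. When $d=0$ there is no linear term, so microscopic information is forgotten only at speed $1/j$. A tree with $n$ leaves has about $\kappa\ln n$ levels, which suggests an error of order $1/\ln n$. The solution $d/(e^{\alpha dj}-1)$ then suggests its law.

For the almost sure behavior, a growing tree is renewed a power of $\ln n$ times between sizes $n$ and $n^2$. One may thus expect to see a prescribed coincidence on about $s=\ln\ln n$ leaves. It turns out that acting on $s$ well-chosen leaves moves $\bS$ by about $3(\ln s)^2/(\pi^2\ln n)$.

\subsection*{Strategy and main results}
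Let $(\ft_n)_{n\ge1}$ be the weighted trees produced by Marchal's algorithm~\cite{M}, which is R\'emy's algorithm when $\alpha=2$. The tree $\ft_n$ is a weighted $\mathsf{GW}_\alpha$-tree conditioned to have $n$ leaves, and $n^{-q}\cdot\ft_n\to\alpha\cdot\sT$ almost surely, for a stable tree $\sT$. Set
\[
S_n=\bS(\ft_n),\qquad \Sigma=\log_\delta\big(\alpha\,\fs(\sT)\big),
\]
and define $Z_n$, for $n\ge2$, by
\begin{equation}\label{Zn}
S_n=\kappa\ln n+\Sigma+\frac{Z_n}{\ln n}.
\end{equation}
Let $Z$ be the sum of two independent variables with distribution function $1/(1+e^{-x})$, independent of everything else. Its law is characterized by
\[
\E[(Z-z)_+]=\int_{\mathbb R}\frac{\dd y}{(1+e^{y+z})(1+e^{-y})}=\frac z{e^z-1}=:h(z).
\]
In particular, $\P(Z>z)=-h'(z)$ and $\E|Z|=2$.

\begin{theorem}\label{thm:law}
Almost surely, $S_n-\kappa\ln n\to\Sigma$. Moreover, $Z_n$ converges in distribution to $Z$, and $(V,Z_n)\xrightarrow{d}(V,Z)$ for every random variable $V$ determined by $(\ft_i)_{i\ge1}$, for instance $V=(\sT,\fs(\sT))$.
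\end{theorem}

The next result gives the exact almost sure rate.

\begin{theorem}\label{thm:lil}
Almost surely,
\[
\limsup_{n\to\infty}\frac{Z_n}{(\ln\ln\ln n)^2}=\frac3{\pi^2}\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{Z_n}{(\ln\ln\ln n)^2}=-\frac3{\pi^2}.
\]
\end{theorem}

These fluctuations are not caused by the weights. Let $N_k=\min\{n:S_n\ge k\}$ be the time at which the classic Horton--Strahler number reaches the integer $k$. Set $Z'_k=k\big(\alpha\gamma(k-\Sigma)-\ln N_k\big)$, that is,
\[
N_k=\Big(\frac\alpha{\alpha-1}\Big)^{\alpha k}\big(\alpha\,\fs(\sT)\big)^{-\frac\alpha{\alpha-1}}\,e^{-Z'_k/k}.
\]

\begin{theorem}\label{thm:times}
\textup{(i)} $(V,Z'_k)\xrightarrow{d}(V,Z)$ for every $V$ as in Theorem~\ref{thm:law}.

\textup{(ii)} Almost surely, the upper and lower limits of $Z'_k/(\ln\ln k)^2$ are $3/\pi^2$ and $-3/\pi^2$.
\end{theorem}

The logarithmic rate cannot be improved by replacing $\bS$ with another statistic.

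\begin{theorem}\label{thm:opt}
If $\widehat\Sigma_n$ is any real measurable function of $(\ft_1,\dots,\ft_n)$, then
\[
\liminf_{n\to\infty}\ (\ln n)\,\E\big|\widehat\Sigma_n-\Sigma\big|\ge1.
\]
\end{theorem}

Finally, we return to the conditioning used in~\eqref{source} and add the second-order term to it.

\begin{corollary}\label{cor:size}
Let $\tau$ be a weighted $\mathsf{GW}_\alpha$-tree conditioned on $\#\tau=n+1$. Run Marchal's algorithm from $\tau$, and let $\alpha\cdot\sT_n$ be its scaling limit. Define $\widehat Z_n$ by
$\frac{a_n}n\delta^{\bS(\tau)}=\fs(\sT_n)\,\delta^{\widehat Z_n/\ln n}$. Then, as $n\to\infty$ in $\lfloor\alpha\rfloor\mathbb N$,
\[
\Big(\frac{a_n}n\cdot\tau,\ \sT_n,\ \fs(\sT_n),\ \widehat Z_n\Big)\xrightarrow{\ d\ }\big(\sT,\sT,\fs(\sT),Z\big).
\]
\end{corollary}

Trees converge in the rooted Gromov--Hausdorff sense. As in~\cite{K}, we treat only the offspring laws $\mu_\alpha$, for which the discrete and continuum trees have a canonical coupling.

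\subsection*{Organisation of the paper}
Section~\ref{sec:frame} recalls the results we use and Poissonizes the algorithm. Section~\ref{sec:her} makes the recursion for $\xi_j$ rigorous. Section~\ref{sec:as} proves almost sure convergence and a decoupling lemma. Section~\ref{sec:law} proves the distributional results. Section~\ref{sec:formula} describes a tree near a threshold by a random Boolean formula, and Section~\ref{sec:lil} deduces the almost sure rates.

\section{Framework, notation, and definitions}\label{sec:frame}

The letters $C,c$ denote positive constants that may depend on $\alpha$ and on parameters declared fixed. We write $\theta_ut$ for the subtree of $t$ formed by a vertex $u$ and its descendants. The \emph{children of $t$} are the trees $\theta_ut$ with $u$ a child of the root.

\subsection{Marchal's algorithm}
The tree $\ft_1$ is a single leaf. Given $\ft_n$, give mass $\alpha-1$ to each edge, including an extra edge below the root, and mass $i-\alpha$ to each vertex with $i\ge2$ children. The total mass is $\alpha n-1$. Pick an edge or a vertex in proportion to its mass, and insert a vertex in the middle of it if it is an edge. Attach a new leaf there, in a uniform position and with an independent weight. We use the following known facts.
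\begin{itemize}
\item[(F1)] The tree $\ft_n$ is a weighted $\mathsf{GW}_\alpha$-tree conditioned on $n$ leaves. Given $\ft_n$, the order of arrival of its leaves is uniform. The sequence $(S_n)$ is nondecreasing. See~\cite{M} and~\cite[Proposition 3.2 and its proof]{K}.
\item[(F2)] Almost surely, $n^{-q}\cdot\ft_n\to\alpha\cdot\sT$. See~\cite[Theorem 5]{CH} and~\cite[Theorem 3.3]{K}.
\item[(F3)] For a weighted $\mathsf{GW}_\alpha$-tree, $\P(\bS(\tau)\ge x)=e^{-\gamma x}$ for $x\ge0$. See~\cite[Proposition 4.5]{K}.
\item[(F4)] The map $\fs$ is measurable and $\fs(c\cdot T)=c\,\fs(T)$. Under $\P(\,\cdot\mid\#\partial\tau\ge n/\alpha)$, the pair on the left of~\eqref{source} converges in law to $(\mathcal T,\fs(\mathcal T))$, for a random compact real tree $\mathcal T$ with $0<\fs(\mathcal T)<\infty$ a.s. See~\cite[Theorems 1.4 and 9.1, Corollary 9.4]{K}.
\end{itemize}
We need no other property of $\fs$. The function $g(z)=\E[z^{\#\partial\tau}]$ solves $g=\varphi(g)-(1-z)/\alpha$, so
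\begin{equation}\label{leaves}
\E[z^{\#\partial\tau}]=1-(1-z)^{1/\alpha},\qquad \P(\#\partial\tau\ge m)\sim m^{-1/\alpha}/\Gamma(q).
\end{equation}

\subsection{Poissonization}
Let $\Pi$ be a unit Poisson process with jump times $T_1<T_2<\cdots$, independent of $(\ft_n)$. Adjoin a variable $\zeta>0$ and define the $\sigma$-finite measure
\[
\N=\frac{\zeta^{-1-1/\alpha}\dd\zeta}{\alpha\Gamma(q)}\otimes\P .
\]
The $i$th leaf is \emph{born} at time $T_i/\zeta$. Set $\tau_\lambda=\ft_{\Pi(\zeta\lambda)}$, where $\ft_0=\emptyset$ and $\bS(\emptyset)=-\infty$.

\begin{lemma}\label{lem:poisson}
Let $\Lambda>0$. The event $\{\tau_\Lambda\ne\emptyset\}$ has measure $\Lambda^{1/\alpha}$, and conditionally on it, $\tau_\Lambda$ is a weighted $\mathsf{GW}_\alpha$-tree. Given $(\tau_\lambda)_{\lambda\ge\Lambda}$, the birth times of the leaves of $\tau_\Lambda$ are independent and uniform on $[0,\Lambda]$.
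\end{lemma}

\begin{proof}
We have $\N[1-z^{\Pi(\zeta\Lambda)}]=\N[1-e^{-\zeta\Lambda(1-z)}]=\Lambda^{1/\alpha}(1-z)^{1/\alpha}$. Comparing with~\eqref{leaves} and using (F1) gives the first assertion. The second follows from the uniform order in (F1), the Markov property of $(\ft_n)$, and the order statistics property of $\Pi$.
\end{proof}

\subsection{Mixing convergence}
Under a $\sigma$-finite measure $\mathbf M$, we say that $V_n\to Z$ \emph{mixing} if $\mathbf M[\xi;V_n>z]\to\mathbf M[\xi]\,\P(Z>z)$ for all $\xi\in L^1(\mathbf M)$ and $z\in\mathbb R$. Under $\P$, this gives the joint convergence in Theorem~\ref{thm:law}. Mixing convergence is preserved by absolutely continuous changes of measure, by enlarging the space, and by adding terms that tend to $0$ in measure. It passes to any sequence that eventually lies between two sequences having this property.

\section{Preliminary tools: hereditary sets}\label{sec:her}

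In this section, $\tau$ is a $\mathsf{GW}_\alpha$-tree whose leaves carry i.i.d.\ marks with an arbitrary law. For a measurable set $A$ of marked trees, write $|A|=\P(\tau\in A)$.

\begin{definition}
The set $A$ is \emph{hereditary} if $\theta_ut\in A$ implies $t\in A$. In that case, $\Phi A$ is the set of trees that have two disjoint subtrees $\theta_ut$ and $\theta_vt$ in $A$.
\end{definition}

Unions and intersections of hereditary sets are hereditary. The map $\Phi$ is increasing, and $\Phi A$ is a hereditary subset of $A$. A tree is in $\Phi A$ if and only if it has a child in $\Phi A$ or two children in $A$. By~\eqref{rec}, it follows that $\Phi\{\bS\ge x\}=\{\bS\ge x+1\}$ for $x\ge0$.

Let $A$ be hereditary with $|A|=a>0$, and let $A_1,\dots,A_i\subset A$. The probability that exactly $i$ children of $\tau$ are in $A$, and that from left to right they belong to $A_1,\dots,A_i$, is $\frac1{i!}\varphi^{(i)}(1-a)\prod_l|A_l|$. Here
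\begin{equation}\label{deriv}
\varphi'(1-a)=1-a^{\alpha-1},\qquad \tfrac1{i!}\varphi^{(i)}(1-a)=\mu_\alpha(i)a^{\alpha-i}\quad(i\ge2),\qquad \mu_\alpha(2)=\tfrac{\alpha-1}2.
\end{equation}
A tree outside $A$ has no child in $A$, so
\begin{equation}\label{top}
\P(\tau\in A\text{ and no child of $\tau$ is in }A)=\varphi(1-a)-(1-a)=a^\alpha/\alpha.
\end{equation}

Part (i) of the next lemma is the computation behind (F3). Parts (ii) and (iii) are its bivariate counterparts.

\begin{lemma}\label{lem:step}
Let $A,B$ be hereditary, with $b=|B|$ and $u=|A\cup B|>0$. Set $A^\circ=A\setminus(B\cup\Phi A)$ and $B^\circ=B\setminus(A\cup\Phi B)$.
\begin{itemize}
\item[(i)] $|\Phi A|=q|A|$.
\item[(ii)] $|A^\circ|\ge\max(\frac12,\frac bu)\,|A\setminus B|$. In particular, $|\Phi A\setminus B|\le|A\setminus B|^2/u$.
\item[(iii)] $|\Phi A\cup\Phi B|=qu-(\alpha-1)|A^\circ||B^\circ|/u$.
\end{itemize}
\end{lemma}

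\begin{proof}
(i) We may assume $a=|A|>0$. A tree is in $A\setminus\Phi A$ if and only if it is as in~\eqref{top}, or it has exactly one child in $A$ and that child is in $A\setminus\Phi A$. Hence $|A\setminus\Phi A|=a^\alpha/\alpha+(1-a^{\alpha-1})|A\setminus\Phi A|$, which gives $|A\setminus\Phi A|=a/\alpha$.

(ii) A tree in $\Phi A\setminus B$ has no child in $B$ and at least one in $A\cup B$. If it has exactly one, that child is not in $A^\circ$. Thus
\[
u-b-|A^\circ|=|\Phi A\setminus B|\le\varphi(1-b)-\varphi(1-u)-\varphi'(1-u)|A^\circ|,
\]
that is, $|A^\circ|\ge(u^\alpha-b^\alpha)/(\alpha u^{\alpha-1})$. Now use $u^\alpha-b^\alpha\ge(u-b)\max(u^{\alpha-1},\alpha b^{\alpha-1})$ and $\alpha\le2$.

(iii) Let $\Delta=\Phi(A\cup B)\setminus(\Phi A\cup\Phi B)$. A tree is in $\Delta$ in exactly two cases. Either it has one child in $A\cup B$, which is in $\Delta$, or it has two children in $A\cup B$, one in $A^\circ$ and one in $B^\circ$. By~\eqref{deriv},
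\[
|\Delta|=(1-u^{\alpha-1})|\Delta|+(\alpha-1)u^{\alpha-2}|A^\circ||B^\circ|.
\]
Solve for $|\Delta|$ and apply (i) to $A\cup B$.
\end{proof}

\begin{proposition}\label{prop:riccati}
Let $A,B$ be hereditary with $|B|>0$ and $|A|=(1-d)|B|$, where $d\in[0,1]$. Set $\xi_j=|\Phi^jA\setminus\Phi^jB|/|\Phi^jB|$.
\begin{itemize}
\item[(i)] For all $j\ge0$, we have $\xi_j\le\frac8{j+1}e^{-dj/18}$.
\item[(ii)] Consider a sequence of such pairs, possibly with different mark laws, and integers $k\to\infty$. If $\alpha kd\to z\in(0,\infty)$ and $\liminf\xi_j>0$ for each fixed $j$, then $\alpha k\xi_k\to h(z)$.
\end{itemize}
\end{proposition}

\begin{proof}
After division by $|\Phi^jB|$, the sets $\Phi^jA\cup\Phi^jB$ and $\Phi^jB\setminus\Phi^jA$ have measures $1+\xi_j$ and $\xi_j+d$. Since $(\alpha-1)/q=\alpha$, Lemma~\ref{lem:step} gives
\begin{equation}\label{riccati}
\xi_{j+1}=\xi_j\big(1-\alpha_j(\xi_j+d)\big),\qquad \frac\alpha{1+\xi_j}\max\Big(\frac14,\frac{1-d}{(1+\xi_j)^2}\Big)\le\alpha_j\le\alpha .
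\end{equation}
As $\xi_j\le1$, we have $\alpha_j\ge1/8$. Hence $1/\xi_{j+1}\ge(1+d/8)/\xi_j+1/8$, with $1/0=\infty$. By induction and the inequality of arithmetic and geometric means,
\[
\frac1{\xi_j}\ge\frac18\sum_{i=0}^j(1+d/8)^i\ge\frac{j+1}8(1+d/8)^{j/2}\ge\frac{j+1}8e^{dj/18}.
\]

For (ii), fix a large $J$. By (i) and~\eqref{riccati}, for $j\ge J$ we have $1/\xi_{j+1}=(1+\alpha'_j(\xi_j+d))/\xi_j$ with $\alpha'_j=\alpha+O(1/J+d)$. Equivalently, $1+d/\xi_{j+1}=(1+d/\xi_j)(1+\alpha'_jd)$. Multiply these identities for $J\le j<k$, use $d/\xi_J\to0$, and then let $J\to\infty$. We obtain $1+d/\xi_k\to e^z$, as required.
\end{proof}

\section{Almost sure convergence and decoupling}\label{sec:as}

We apply Section~\ref{sec:her} to $\tau_\Lambda$, each leaf being marked by its weight and its birth time. Within each argument, $\Lambda$ is fixed and at least as large as all finite times involved, and a set $A$ is identified with the event $\{\tau_\Lambda\in A\}$. By Lemma~\ref{lem:poisson}, $\N(A)=\Lambda^{1/\alpha}|A|$. Lemma~\ref{lem:step} and Proposition~\ref{prop:riccati} are homogeneous, so they hold with $\N$ in place of $|\cdot|$. Define
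\[
X_\lambda=\bS(\tau_\lambda)-\kappa\ln\lambda,\qquad X_\infty=\Sigma+\kappa\ln\zeta,\qquad \cA_\lambda(x)=\{X_\lambda\ge x\}.
\]
For $\lambda\le\Lambda$, one computes $\bS(\tau_\lambda)$ by running~\eqref{rec} on $\tau_\Lambda$ with value $-\infty$ at the leaves born after $\lambda$. Hence, for $x\ge-\kappa\ln\lambda$, the event $\cA_\lambda(x)$ is hereditary and, by (F3),
\begin{equation}\label{level}
\Phi\cA_\lambda(x)=\cA_\lambda(x+1),\qquad \N(\cA_\lambda(x))=e^{-\gamma x}.
\end{equation}

\begin{proposition}\label{prop:as}
We have $S_n-\kappa\ln n\to\Sigma$ a.s., $X_\lambda\to X_\infty$ $\N$-a.e., and $\N(X_\infty\ge x)=e^{-\gamma x}$ for all $x\in\mathbb R$. Moreover, let $\lambda,\lambda'\in(0,\infty]$, $u\in[0,1]$ and $m=x+\kappa\ln\min(\lambda,\lambda')\in[1,\infty)$. Then
\begin{equation}\label{key}
\N\big(\cA_\lambda(x+u)\setminus\cA_{\lambda'}(x)\big)\le Cm^{-1}e^{-cum}e^{-\gamma x}.
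\end{equation}
\end{proposition}

\begin{proof}
For finite $\lambda,\lambda'$, the bound~\eqref{key} is Proposition~\ref{prop:riccati}(i) with $j=\lfloor m\rfloor$ and $d=1-e^{-\gamma u}$. Taking $u=0$ shows that $\un_{\cA_\lambda(x)}$ converges in $L^1(\N)$ as $\lambda\to\infty$. The limit events decrease in $x$ and have measure $e^{-\gamma x}$. Up to null sets they are therefore $\{X\ge x\}$, for some variable $X\in[-\infty,\infty)$, and~\eqref{key} holds with $X$ in place of $X_\infty$.

Along $\lambda=e^{\sqrt i}$, the bound is summable for each $u>0$. The Borel--Cantelli lemma, for rational $x$ and $u$, gives $X_\lambda\to X$ a.e.\ along this sequence. Since $\bS(\tau_\lambda)$ is nondecreasing, the convergence holds as $\lambda\to\infty$. Since $\Pi(\zeta\lambda)\sim\zeta\lambda$, the sequence $S_n-\kappa\ln n$ has an a.s.\ limit $\Sigma'\in[-\infty,\infty)$, and $X=\Sigma'+\kappa\ln\zeta$.

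It remains to identify $\Sigma'$. Let $M_n$ be independent of the algorithm, with the law of $\#\partial\tau$ given $\#\partial\tau\ge n/\alpha$. By~\eqref{leaves}, $\alpha M_n/n$ converges in law to some $M\in[1,\infty)$. Since $a_n/n=\alpha^{-1}(n/\alpha)^{-q}$, the pair $(\frac{a_n}n\cdot\ft_{M_n},\frac{a_n}n\delta^{S_{M_n}})$ converges in law to $(M^q\cdot\sT,M^q\delta^{\Sigma'}/\alpha)$. By (F4), $\delta^{\Sigma'}/\alpha=\fs(\sT)\in(0,\infty)$ a.s.
\end{proof}

The next lemma says that, as far as early leaves can tell, an event $\Phi^jH$ is determined by its measure. Let $\mathcal F_{\lambda_0}$ be the class of events contained in $\{\tau_{\lambda_0}\ne\emptyset\}$ and determined by $(\tau_\lambda)_{\lambda\le\lambda_0}$.

\begin{lemma}\label{lem:dec}
Let $E\in\mathcal F_{\lambda_0}$, and let $H$ be hereditary with $\N(\Phi^jH)=e^{-\gamma y}$. Then
\[
\big|\N(E\cap\Phi^jH)-\N(E,\,X_\infty\ge y)\big|\le2q^j\lambda_0^{1/\alpha}.
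\]
\end{lemma}

\begin{proof}
For $v>0$, set $G(v)=\N(E,\,\bS(\tau_\lambda)\ge j)$ with $\lambda=(vq^{-j})^\alpha$. The events $\{\bS(\tau_\lambda)\ge j\}$ increase with $v$ and have measure $v$, so $G$ is nondecreasing and $1$-Lipschitz. Call a leaf \emph{early} if it is born by time $\lambda_0$, and let $K$ be the hereditary event that there is an early leaf.

Suppose first that $K\subset H$. Given $\tau_\Lambda\in H$, keep the vertices $u$ with $\theta_u\tau_\Lambda\in H$. By~\eqref{deriv} and~\eqref{top}, they form a Galton--Watson tree in which $i\ne1$ children have probability $\mu_\alpha(i)|H|^{\alpha-1}$. Suppressing the vertices with one child gives a $\mathsf{GW}_\alpha$-tree $R$. The event $\Phi^jH$ occurs if and only if the classic Horton--Strahler number of $R$ is at least $j$.

Given $R$, the subtrees of $\tau_\Lambda$ at the leaves of $R$ are independent, each conditioned to be in $H$ with no child in $H$. Because $K\subset H$, every early leaf is a leaf of $R$. By~\eqref{top}, each leaf of $R$ is early with probability
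\[
\frac{\lambda_0/(\alpha\Lambda)}{|H|^\alpha/\alpha}=\frac{\lambda_0}\lambda,\qquad\text{where }\lambda=\N(H)^\alpha,
\]
and its mark then has the law of the mark of an early leaf. So $R$ with its early leaves and their marks has the same law as $\tau_\lambda$ with its early leaves and their marks, given $\tau_\lambda\ne\emptyset$. Hence $\N(E\cap\Phi^jH)=G(\N(\Phi^jH))$.

For general $H$, replacing $H$ by $H\cup K$ increases both sides of this identity by amounts in $[0,q^j\N(K)]$, by Lemma~\ref{lem:step}(i). Thus $|\N(E\cap\Phi^jH)-G(e^{-\gamma y})|\le q^j\lambda_0^{1/\alpha}$. Apply this also to $\cA_\Lambda(y-j)$ in place of $H$, and let $\Lambda\to\infty$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:law}, \ref{thm:times}(i) and~\ref{thm:opt}}\label{sec:law}

\subsection{The limit law under $\N$}

\begin{proposition}\label{prop:N}
Let $L\to\infty$ along a sequence, and let $U_L\to X_\infty$ $\N$-a.e. Suppose that $\{U_L\ge y\}=\cA_{\lambda(L,y)}(y)$, where $\ln\lambda(L,y)=L+O(1)$ locally uniformly in $y$. Then $V_L=L(U_L-X_\infty)\to Z$ mixing under $\N$. In particular, this holds for $U_L=X_{e^L}$.
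\end{proposition}

\begin{proof}
Fix $z\ne0$. We let $x$ vary with $L$ in a fixed compact set, so all estimates are locally uniform in $x$. Put $x'=x+z/L$, $\lambda=\lambda(L,x')$ and $\Lambda=\exp(L^3)$. By~\eqref{key}, for large $L$,
\begin{equation}\label{proxy}
\N\big(\cA_\Lambda(y)\,\triangle\,\cA_\infty(y)\big)\le L^{-2}e^{-\gamma y}\qquad\text{for all }y\ge-\kappa\ln\lambda.
\end{equation}
Set $H_j=\cA_\lambda(x'-j)\cup\cA_\Lambda(x-j)$. We claim that, for $j=0$ and for $j=\lfloor\sqrt L\rfloor$,
\begin{equation}\label{union}
\N(\Phi^jH_j)=e^{-\gamma x}\big(1+\gamma h(z)/L+o(1/L)\big).
\end{equation}
Let $k=\lfloor x+\kappa\ln\lambda\rfloor-1$. We apply Proposition~\ref{prop:riccati}(ii), with $k-j$ steps, to $\cA_\lambda(x'-k)$ and $\cA_\Lambda(x-k)$, in this order if $z>0$ and in the opposite order if $z<0$. Here $d\sim\gamma|z|/L$, so $\alpha(k-j)d\to|z|$.

To check the remaining hypothesis, fix $i$. The set $\cA_\Lambda(x-k+i)\setminus\cA_\lambda(x'-k+i)$ contains $\{\tau_\lambda=\emptyset,\ X_\Lambda\ge i+2-\kappa\ln\lambda\}$. By~\eqref{proxy} and the change of variable $\zeta\mapsto\zeta\lambda$, the latter event has measure
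\[
\lambda^{1/\alpha}\big(\N[e^{-\zeta};X_\infty\ge i+2]+o(1)\big).
\]
Both sets of the pair have measure at most $\lambda^{1/\alpha}$, and $d\to0$, so $\liminf\xi_i>0$. We conclude that $\xi_{k-j}\sim\gamma h(|z|)/L$. This proves~\eqref{union}, because $h(z)=|z|+h(|z|)$ for $z<0$.

Now take $j=\lfloor\sqrt L\rfloor$, and fix $\lambda_0$ and $E\in\mathcal F_{\lambda_0}$. We have $H_0\subset\Phi^jH_j$, and the difference has measure $o(1/L)$ by~\eqref{union}. Lemma~\ref{lem:dec} gives $\N(E\cap H_0)=\N(E,\,X_\infty\ge x-h(z)/L)+o(1/L)$. With~\eqref{proxy}, this reads
\[
\N\big(E,\ X_\infty<x\le U_L-z/L\big)=\N\big(E,\ X_\infty<x\le X_\infty+h(z)/L\big)+o(1/L).
\]
Multiply by $Lg(x)$, where $g\ge0$ is continuous with compact support, and integrate in $x$. With $\xi=\un_Eg(X_\infty)$, we get
\[
\N\Big[\un_E\int_0^{(V_L-z)_+}g(X_\infty+u/L)\dd u\Big]\longrightarrow h(z)\,\N[\xi].
\]
Subtract these relations for two nonzero values $z_1<z_2$. The resulting range of $u$ has length $\int_{z_1}^{z_2}\un_{\{V_L>z\}}\dd z$, and a.e.\ $u/L\to0$ uniformly on it. Since $\N(E)<\infty$, dominated convergence yields
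\[
\int_{z_1}^{z_2}\N[\xi;V_L>z]\dd z\longrightarrow\big(h(z_1)-h(z_2)\big)\N[\xi].
\]
The integrands are monotone and $h'$ is continuous, so $\N[\xi;V_L>z]\to-h'(z)\N[\xi]$ for all $z$. The process $(\tau_\lambda)$ determines $\zeta$, $\Pi$ and $(\ft_n)$ a.e., so these functions $\xi$ span a dense subspace of $L^1(\N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:times}(i)]
Set
\begin{equation}\label{Yk}
Y_k=k-\kappa\ln(T_{N_k}/\zeta),\qquad \lambda_k(y)=e^{(k-y)/\kappa}.
\end{equation}
Then $\{Y_k\ge y\}=\{\bS(\tau_{\lambda_k(y)})\ge k\}=\cA_{\lambda_k(y)}(y)$. Since $S_{N_k-1}<k\le S_{N_k}$, Proposition~\ref{prop:as} gives $Y_k\to X_\infty$ a.e. As $\ln T_n=\ln n+O(n^{-1/3})$ a.s., we also have
\begin{equation}\label{YZ}
(k/\kappa)(Y_k-X_\infty)=Z'_k+o(1)\quad\text{a.e.}
\end{equation}
Apply Proposition~\ref{prop:N} with $L=k/\kappa$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:law}}
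Under $\N$ the number of leaves is averaged. To treat a given $n$, we show that $Z_n$ is inherited from a subtree whose relative size has a density.

\begin{lemma}\label{lem:moment}
We have $\E[e^{S_m/\kappa}]\le Cm$ for all $m\ge1$.
\end{lemma}

\begin{proof}
The set $B=\{t:\#\partial t\ge2m\}$ is hereditary. By Lemma~\ref{lem:step}(ii), the ratios $r_k=|\{\bS\ge k\}\setminus B|/|B|$ satisfy $r_{k+1}\le r_k^2$. By (F3) and~\eqref{leaves}, $r_{k_0}\le1/2$ for an integer $k_0=\kappa\ln m+O(1)$. By (F1),
\[
\P(S_m\ge k)\,\P(m\le\#\partial\tau<2m)\le r_k|B|,
\]
and $\P(m\le\#\partial\tau<2m)\ge c|B|$ by~\eqref{leaves}. Hence $\P(S_m\ge k_0+j)\le C2^{-2^j}$ for all $j\ge0$.
\end{proof}

Let $v_1,v_2,\dots$ be the leaves in order of arrival. Removing $v_1$ and its ancestors from $\ft_n$ leaves a family of subtrees, which we call \emph{bushes} and number in order of appearance. Let $n_i$ be the number of leaves of bush $i$. With the edge below it, this bush has mass $\alpha n_i-1$. When the algorithm picks a location there, the bush performs one step of Marchal's algorithm. Any other choice creates a new bush.

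So bush $i$ is $\ft^i_{n_i}$, where the sequences $\ft^i$ are independent copies of the algorithm, independent of the partition of the leaves into bushes. This partition is a Chinese restaurant process with parameters $(1/\alpha,q)$; it is the spinal partition of~\cite{HPW}. By~\cite[Theorem 3.2]{P}, it is exchangeable, and its frequencies are $P_i=\beta_i\prod_{l<i}(1-\beta_l)$, with independent $\beta_i$ of law $\mathrm{Beta}(q,q+i/\alpha)$. In particular, $\sum_iP_i=1$, and $n_i=nP_i+O(n^{2/3})$ a.s.\ for each $i$. We write $S^i_m$ and $\Sigma^i$ for the quantities attached to $\ft^i$.

\smallskip
\emph{Step 1: one bush.} Set $Z^i_n=(\ln n)\big(S^i_{n_i}-\kappa\ln(nP_i)-\Sigma^i\big)$. With an independent Poisson process $\Pi$, the law of $(P_i,\ft^i,\Pi)$ is absolutely continuous with respect to $\N$. For $\lambda^\pm=n\pm n^{3/4}$, we eventually have $\Pi(P_i\lambda^-)\le n_i\le\Pi(P_i\lambda^+)$. Since $\ln\lambda^\pm=\ln n+O(n^{-1/4})$, monotonicity and Proposition~\ref{prop:N} show that $Z^i_n\to Z$ mixing.

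\smallskip
\emph{Step 2: the pivotal bush.} The weights are a.s.\ distinct. By~\eqref{rec}, there is then a unique leaf $v$ whose weight is the fractional part of $S_n$. Along the path from $v$ to the root, $\bS(\theta_u\ft_n)$ increases by $0$ or $1$ at each step. Let $\iota_n$ be the index of the bush containing $v$, with $\iota_n=\infty$ if $v=v_1$. We claim that
\begin{equation}\label{tight}
\lim_{M\to\infty}\limsup_{n\to\infty}\P(\iota_n>M)=0.
\end{equation}

Fix $m\le n$, and let $u_l$ be the last common ancestor of $v$ and $v_l$. The leaf $v$ is determined by $\ft_n$, so $u_1,\dots,u_m$ are exchangeable by (F1). With probability at least $1-1/m$, the vertex $u_1$ is therefore not strictly farther from the root than all of $u_2,\dots,u_m$. In that case $v\ne v_1$, and some $v_l$ with $2\le l\le m$ descends from $u_1$. Thus $\theta_{u_1}\ft_n$ contains a bush of index less than $m$. Bush $\iota_n$ is rooted at the child of $u_1$ leading to $v$, so
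\[
S^{\iota_n}_{n_{\iota_n}}\ge\bS(\theta_{u_1}\ft_n)-1\ge\min_{i<m}S^i_{n_i}-1.
\]
After subtracting $\kappa\ln n$, the right side has a finite a.s.\ limit. On the other hand, by Lemma~\ref{lem:moment} and Markov's inequality, for each $x$,
\[
\P\big(\exists i>M:\ S^i_{n_i}\ge\kappa\ln n-x\big)\le Ce^{x/\kappa}\,\E\Big[\sum_{i>M}\frac{n_i}n\Big]\xrightarrow[n\to\infty]{}Ce^{x/\kappa}\,\E\Big[\sum_{i>M}P_i\Big].
\]
Letting $M$, then $x$, then $m$ tend to infinity proves~\eqref{tight}.

\smallskip
\emph{Step 3: conclusion.} By Proposition~\ref{prop:as}, $S_n-S^i_{n_i}\to\Delta_i:=\Sigma-\Sigma^i-\kappa\ln P_i$ a.s. When $\iota_n=i$, this difference is an integer. So, a.s., for each $i$ and all large $n$, the equality $\iota_n=i$ forces $\Delta_i\in\mathbb Z$ and $S_n-S^i_{n_i}=\Delta_i$. The last identity means $Z_n=Z^i_n$.

The events $E_i=\{\Delta_i\in\mathbb Z\}$ are a.s.\ disjoint, because for $i\ne l$ the variable $\ln(P_i/P_l)$ has no atom and is independent of $(\Sigma^i,\Sigma^l)$. By~\eqref{tight}, their union has probability one, and $Z_n=\sum_i\un_{E_i}Z^i_n$ with probability tending to one. Step 1 now gives $Z_n\to Z$ mixing. Almost sure convergence was proved in Proposition~\ref{prop:as}.\qed

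\subsection{Proof of Theorem~\ref{thm:opt}}
Let $\N^*$ be the restriction of $\N$ to $\{\tau_1\ne\emptyset\}$. It is a probability measure under which $(\ft_n)$ keeps its law. Fix $\eps\in(0,\frac12)$ and $R>0$, and consider the pseudo-distance
\[
\Delta(U,V)=\int_{-R}^R\N^*\big(\{U\ge x\}\,\triangle\,\{V\ge x\}\big)\dd x\le\N^*[\min(|U-V|,2R)].
\]
Let $\lambda_0=n^{1+\eps}$, $\lambda=n^{1+2\eps}$ and $M=\Pi(\zeta\lambda_0)$. Set $\widehat X=\widehat\Sigma_n+\kappa\ln(M/\lambda_0)$ if $M\ge n$, and $\widehat X=0$ otherwise. This variable is determined by $(\tau_s)_{s\le\lambda_0}$.

Outside an event of $\N^*$-probability $O(n^{-c})$, we have $\zeta\ge n^{-\eps/2}$ and, by Chebyshev's inequality, $|\ln(M/(\zeta\lambda_0))|\le n^{-1/4}$. Hence $\Delta(\widehat X,X_\infty)\le\E|\widehat\Sigma_n-\Sigma|+O(n^{-c})$.

Apply Lemma~\ref{lem:dec} with $j=\lfloor x+\kappa\ln\lambda\rfloor$ and $H=\cA_\lambda(x-j)$ to the two events $\{\tau_1\ne\emptyset,\widehat X\ge x\}$ and $\{\tau_1\ne\emptyset,\widehat X<x\}$. This gives $\Delta(\widehat X,X_\lambda)=\Delta(\widehat X,X_\infty)+O(n^{-\eps/\alpha})$. By the triangle inequality,
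\[
\Delta(X_\lambda,X_\infty)\le2\,\E|\widehat\Sigma_n-\Sigma|+O(n^{-c}).
\]
By Proposition~\ref{prop:N} and Fatou's lemma, $\liminf(\ln\lambda)\Delta(X_\lambda,X_\infty)\ge\E|Z|\;\N^*(|X_\infty|<R)$. Since $\E|Z|=2$, we conclude by letting $R\to\infty$ and $\eps\to0$.\qed

\subsection{Proof of Corollary~\ref{cor:size}}
If $\alpha=2$, then $\tau$ has the law of $\ft_{n/2+1}$ and Theorem~\ref{thm:law} applies. Assume $\alpha<2$. Let $\nu=\min\{i:\#\ft_i\ge n+1\}$ and $G_n=\{\#\ft_\nu=n+1\}$. It is shown in the proof of~\cite[Theorem 9.3]{K} that the law of $\ft_\nu$ given $G_n$ has a density with respect to the law of $\tau$, and that this density tends to $1$ in $L^1$. By the strong Markov property, we may replace $\tau$ by $\ft_\nu$ under $\P(\,\cdot\mid G_n)$. Then $\sT_n=\sT$ and $\widehat Z_n=(\ln n)(S_\nu-\kappa\ln(n/\alpha)-\Sigma)$.

The size of $\ft_i$ next increases by $2$ with probability $(\alpha-1)\#\ft_i/(\alpha i-1)$, and by $1$ otherwise. So $u_i=\#\ft_i-\alpha i+1$ satisfies $\E[u_{i+1}^2]\le(1+\frac{\alpha-1}{\alpha i-1})^2\E[u_i^2]+1$. As $2q<1$, we get $\E[u_i^2]=O(i)$. With $m^\pm=\lfloor n/\alpha\pm n^{3/4}\rfloor$, it follows that $\#\ft_{m^-}<n-\sqrt n$ and $\#\ft_{m^+}>n+\sqrt n$ with probability tending to one. In particular, $\frac{a_n}n\cdot\ft_\nu\to\sT$ in probability.

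We have $0\le(\ln n)(S_{m^+}-S_{m^-})=Z_{m^+}-Z_{m^-}+o_\P(1)$, and $Z_{m^\pm}$ have the same limit law. Hence this difference tends to $0$ in probability, and $\widehat Z_n=Z_{m^+}+o_\P(1)$. The $\sigma$-field $\mathcal H$ generated by $(\ft_i)_{i\ge m^+}$ determines $\sT$ and $Z_{m^+}$. By Theorem~\ref{thm:law}, it now suffices to show that $\P(G_n\mid\mathcal H)\to1/\alpha$ in $L^1$.

Run backwards, the algorithm removes uniform leaves. From $\ft_i$, the size drops by $2$ with probability $b_i$, the proportion of leaves with exactly one sibling. We have $|b_{i+1}-b_i|=O(1/i)$. Computing forwards the probability of one, or two consecutive, increments equal to $2$ gives $\E[b_i]\to\alpha-1$ and $\E[b_i^2]\to(\alpha-1)^2$. So $b_i\to\alpha-1$ in probability, uniformly for $m^-\le i\le m^+$.

Let $p_l$ be the conditional probability given $\mathcal H$ that the size $n+l$ is visited. This size is skipped exactly when $n+l+1$ is visited and the backward step from there equals $2$. Thus $1-p_l=(\alpha-1)p_{l+1}+o(1)$ in $L^1$, for each fixed $l$. Since $\alpha-1<1$, iteration gives $p_1\to1/\alpha$.\qed

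\section{A random Boolean formula}\label{sec:formula}

We return to the setting of Section~\ref{sec:her}. Let $A,B$ be hereditary sets such that
\begin{equation}\label{window}
\Phi A\subset B\subset A,\qquad \rho:=|A\setminus B|/|A|\in(0,\tfrac14].
\end{equation}
Set $p=\alpha\rho\le\frac12$ and $W_k=\Phi^kA\setminus\Phi^kB$. We describe on $W_k$, simultaneously, all the events $\Phi^kH$ with $H$ hereditary and $B\subset H\subset A$.

\subsection{Construction}
Let $t\in B\setminus\Phi B$. The vertices $u$ with $\theta_ut\in B$ form a path starting at the root. Consider the subtrees that hang off this path and belong to $A$. They lie in $W_0$, and hence not in $\Phi A$. Call them \emph{terminal} if they hang from the last vertex of the path, and \emph{lateral} otherwise. For $H$ as above,
\begin{equation}\label{gate}
t\in\Phi H\iff\text{at least one lateral subtree or at least two terminal subtrees are in }H.
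\end{equation}
Let $I$ be the number of lateral subtrees. Let $J$ be the number of terminal subtrees if there are at least two; otherwise discard them and set $J=0$. We call these $I+J$ subtrees the \emph{inputs}. Since $W_1\subset B\setminus\Phi B$, taking $H=A$ shows that $W_1$ is the event $(I,J)\ne(0,0)$.

\begin{lemma}\label{lem:gate}
Given $\tau\in W_1$ and $(I,J)$, the inputs are independent with law $\P(\tau\in\cdot\mid\tau\in W_0)$. Given $\tau\in W_1$, the law of $(I,J)$ depends only on $\alpha$ and $\rho$. The values $(1,0)$, $(2,0)$ and $(0,2)$ have probabilities $1-p$, $(1-p)p/2$ and $p/2$, and
\[
\E[I\mid W_1]=1,\qquad \E[J(J-1)\mid W_1]=p/(1-\rho)\le2p.
\]
\end{lemma}

\begin{proof}
Replacing an input by another element of $W_0$ changes neither the path nor the locations of the inputs. Indeed, the subtree at the last vertex of the path is unchanged if $J=0$, and it stays in $\Phi A\subset B$ if $J\ge2$. The first assertion thus follows from the product form of the Galton--Watson law.

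Let $a=|A|$ and $g=\E[x^Iy^J;\tau\in B\setminus\Phi B]$. By~\eqref{top}, the event that $\tau\in B$ and the path is reduced to the root has probability $a^\alpha(1-\rho)^\alpha/\alpha=a^\alpha(\varphi(\rho)-\rho)$. By~\eqref{deriv} and $\Phi A\subset B$, its intersection with $\{J=i\}$ has probability $\mu_\alpha(i)a^\alpha\rho^i$ for $i\ge2$. So it contributes $a^\alpha(\varphi(\rho y)-\rho)$ to $g$. Longer paths contribute $\varphi'(1-a+\rho ax)\,g$. Therefore
\[
g=a\,\big(\varphi(\rho y)-\rho\big)(1-\rho x)^{1-\alpha}.
\]
Remove the constant term and divide by $|W_1|=q\rho a$. The stated values are coefficients of the result and its derivatives at $(1,1)$.
\end{proof}

Each pair $(\Phi^jA,\Phi^jB)$ satisfies~\eqref{window} with the same $\rho$. Given $\tau\in W_k$, we can therefore extract inputs in $W_{k-1}$, then their inputs in $W_{k-2}$, and so on. This produces a monotone Boolean formula $f_k$ of depth $k$, made of independent gates of type~\eqref{gate}. Its \emph{variables} are disjoint subtrees of $\tau$. Given the formula, they are independent with law $\P(\tau\in\cdot\mid\tau\in W_0)$. For hereditary $H$ with $B\subset H\subset A$, on $W_k$,
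\begin{equation}\label{formula}
\tau\in\Phi^kH\iff f_k=1\text{ when the variables in $H$ are set to $1$ and the others to $0$.}
\end{equation}

\subsection{Certificates}
For $\bb\in\{0,1\}$, a \emph{$\bb$-certificate} is an inclusion-minimal set of variables such that setting them to $\bb$ forces $f_k=\bb$. Let $D^\bb_k$ be the least size of a $\bb$-certificate. In this subsection, probabilities are conditional on $W_k$, and $s$ is a positive integer.

\begin{proposition}\label{prop:cert}
The following holds for both values of $\bb$.
\begin{itemize}
\item[(i)] For every $c_0>3/\pi^2$ there is $s_0$, depending only on $c_0$, such that for $s\ge s_0$,
\[
\P(D^\bb_k\le s)\le\frac{c_0(\ln s)^2}{kp}+kp^2.
\]
\item[(ii)] If $kp\to\infty$, $kp^2\to0$ and $\liminf\frac{3(\ln s)^2}{\pi^2kp}>1$, then $\P(D^\bb_k\le s)\to1$.
\item[(iii)] Declare the variables active independently with probability $\vartheta\le\min(\frac14,\frac1{24kp})$. Then
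\[
\P(D^\bb_k>s\text{ and some $\bb$-certificate consists of active variables})\le2^{-s}.
\]
\end{itemize}
\end{proposition}

Parts (i) and (ii) are versions of the estimates of~\cite{AC} for a min-plus tree in which most gates are trivial. We need them uniformly in $p$, so we give a proof.

\begin{proof}
For a nondecreasing function $F$ on $\{0,1,\dots\}$, write $\nabla F(i)=F(i)-F(i-1)$ and
\[
QF(s)=\sum_{1\le i,l\le s<i+l}\nabla F(i)\nabla F(l),\qquad \cM F=F-\tfrac p2QF.
\]
Let $F_j(s)=\P(D^\bb_j\le s)$, so that $F_0=\un_{\{s\ge1\}}$. A gate $(1,0)$ transmits the least certificate size of its input. Of the gates $(2,0)$ and $(0,2)$, one takes the minimum of the two sizes and the other their sum. By Lemma~\ref{lem:gate}, the gate law is within total variation $p^2/2$ of the law giving these three gates probabilities $1-p$, $p/2$ and $p/2$. Hence
\begin{equation}\label{scheme}
|F_{j+1}-\cM F_j|\le p^2.
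\end{equation}
The partial derivative of $\cM F(s)$ with respect to $F(i)$ is $p\nabla F(s-i)$ for $i<s$, and $1-p(F(s)-F(0))$ for $i=s$. As $p\le\frac12$, we obtain the comparison principle used in~\cite{AC}: for nondecreasing $F\le G$,
\begin{equation}\label{mono}
F(s)-F(0)\le2\ \text{ and }\ G(s)-G(0)\le2\quad\Longrightarrow\quad\cM F(s)\le\cM G(s).
\end{equation}

(i) Fix $c_1\in(3/\pi^2,c_0)$. For $M\ge4c_1$, define $\Psi(0)=0$ and $\nabla\Psi(i)=(2c_1\ln i+M)/i$. Comparison with an integral gives $\Psi(s)\le c_1(\ln s)^2+M\ln s+M$. We claim that $Q\Psi\ge2\Psi$ if $M$ is large. We have
\[
\iint_{x,y\le1<x+y}\frac{\dd x\dd y}{xy}=\frac{\pi^2}6>\frac1{2c_1}.
\]
Keep only the terms with $i,l\ge\eta s$ in $Q\Psi(s)$, for a small fixed $\eta$. For them, $2c_1\ln i+M\ge(1-\eta)(2c_1\ln s+M)$ once $s$ is large. By convergence of Riemann sums, there is $s_1$ independent of $M$ such that
\[
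Q\Psi(s)\ge\frac{(2c_1\ln s+M)^2}{2c_1}\ge2\Psi(s)\qquad(s\ge s_1).
\]
For $1\le s<s_1$, we have $Q\Psi(s)\ge(M/s_1)^2\ge2\Psi(s)$ if $M$ is large. This proves the claim.

Set $G_j=\Psi/(1+jp)+jp^2$. The claim and the inequality $\frac1t-\frac p{t^2}\le\frac1{t+p}$ give $\cM G_j+p^2\le G_{j+1}$. We show $F_j\le G_j$ by induction, the case $j=0$ being clear. If $G_j(s)>2$, then $G_{j+1}(s)\ge G_j(s)/2>1\ge F_{j+1}(s)$. Otherwise~\eqref{scheme} and~\eqref{mono} apply. The bound $F_k\le G_k$ gives (i).

(ii) Let $\omega_s=\sum_{i\le s}1/i$. We use two elementary facts:
\begin{equation}\label{sums}
\sum_{i,l\le s<i+l}\frac1{il}=\sum_{i\le s}\frac1{i^2}\le\frac{\pi^2}6,\qquad
\sum_{i,l\le s<i+l}\frac{\omega_s-\omega_{i-1}}{il}\le4.
\end{equation}
The identity follows by induction on $s$. The second sum equals $\sum_i(\omega_s-\omega_{i-1})(\omega_s-\omega_{s-i})/i$. Use $(\omega_s-\omega_{s-i})/i\le2/s$ for $i\le s/2$ and $(\omega_s-\omega_{i-1})/i\le2/s$ for $i>s/2$, together with $\sum_{i\le s}(\omega_s-\omega_{i-1})=s$.

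Fix a small $\eta>0$. Let $\chi$ be the concave $C^1$ function equal to $x$ for $x\le1-\eta$, equal to $1$ for $x\ge1+\eta$, and quadratic in between. Define $g>0$ by $\pi^2g^2kp=12$, and set
\[
x_j(s)=g\omega_s-j/k,\qquad G_j(s)=\chi(x_j(s))-j\big(p^2+pg^3/\eta\big),\qquad 0\le j\le k.
\]
Then $G_0\le F_0$ and $G_j(s)-G_j(0)\le2$. Since $\chi'$ is $\frac1{2\eta}$-Lipschitz, for $i\le s$,
\[
\nabla G_j(i)\le\frac gi\min\Big(1,\ \chi'(x_j(s))+\frac g{2\eta}(\omega_s-\omega_{i-1})\Big).
\]
By~\eqref{sums}, $\frac p2QG_j(s)\le\chi'(x_j(s))/k+pg^3/\eta$. Concavity of $\chi$ then gives $G_{j+1}\le\cM G_j-p^2$. By~\eqref{scheme} and~\eqref{mono},
\[
F_k(s)\ge G_k(s)=\chi(g\omega_s-1)-kp^2-\frac{12g}{\pi^2\eta}.
\]
The hypotheses give $g\to0$ and, if $\eta$ is small enough, $g\omega_s\ge2+\eta$ eventually. Thus $F_k(s)\to1$.

(iii) Let $w_j$ be the expected sum of $(2\vartheta)^{\#\mathfrak c}$ over the $\bb$-certificates $\mathfrak c$ of $f_j$, so that $w_0=2\vartheta$. A $1$-certificate of a gate consists of one lateral input or two terminal inputs. A $0$-certificate consists of all the lateral inputs and, if $J\ge2$, all the terminal inputs but one. Hence
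\[
w_{j+1}=\E\big[Iw_j+\tbinom J2w_j^2\big]\quad(\bb=1),\qquad w_{j+1}=\E\big[w_j^I\big(\un_{\{J=0\}}+Jw_j^{J-1}\big)\big]\quad(\bb=0).
\]
In the second formula, the gates $(1,0)$ and $(0,2)$ contribute exactly $w_j$. When $w_j\le1$, the other gates contribute at most $(p+\E J)w_j^2$. By Lemma~\ref{lem:gate}, in both cases $w_{j+1}\le w_j+3pw_j^2$ as long as $w_j\le1$. By induction, $w_j\le2\vartheta+48jp\vartheta^2\le4\vartheta\le1$ for $j\le k$. A union bound over the certificates of size greater than $s$ bounds the probability by $2^{-s}w_k\le2^{-s}$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:lil} and~\ref{thm:times}(ii)}\label{sec:lil}

We prove the upper bound for $Z_n$ and the lower bounds for $Z'_k$. Each then transfers to the other sequence.

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
Almost surely, $\limsup|Z_n|/(\ln\ln\ln n)^2\le3/\pi^2$.
\end{proposition}

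\begin{proof}
Fix $\eps\in(0,\frac18)$ and $R>1$. For large $L$, set
\[
\ell=\ln\ln L,\qquad w=\frac{3\ell^2}{\pi^2(1-4\eps)L},\qquad \cL=\{e^{L+i/L}:i\in\mathbb Z,\ 0\le i\le L^2\}.
\]
We first show that, uniformly in $|x|\le R$ and $\Lambda\ge e^{2L}$,
\begin{equation}\label{max}
\N\Big(\max_{\lambda\in\cL}X_\lambda\ge x,\ X_\Lambda<x-w\Big)+\N\Big(\min_{\lambda\in\cL}X_\lambda<x,\ X_\Lambda\ge x+w\Big)\le\frac CLe^{-c\ell^2}.
\end{equation}
Put
\[
m=\lfloor\eps\kappa L\rfloor,\quad k=\lfloor(1-3\eps)\kappa L\rfloor,\quad y=x-m-k,\quad r=\frac{(\ln L)^2}L,\quad s=\lceil10\ln L\rceil .
\]
Note that $y+\kappa L\ge2\eps\kappa L-R$ and $\ln s\sim\ell$. Write $A_\lambda=\cA_\lambda(y)$, and consider the hereditary events
\[
H^+=\bigcup_{\lambda\in\cL}\Phi^kA_\lambda,\qquad H^-=\bigcap_{\lambda\in\cL}\Phi^kA_\lambda .
\]

\emph{The union.} We use Section~\ref{sec:formula} with $A=\cA_\Lambda(y-\ell/L-r)$ and $B=\cA_\Lambda(y-\ell/L)$. Condition~\eqref{window} holds, and
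\[
p\sim r/\kappa,\qquad kp\sim(1-3\eps)rL,\qquad \N(W_k)\sim\gamma re^{-\gamma(x-m)}.
\]
By~\eqref{key}, uniformly in $\lambda\in\cL$,
\begin{equation}\label{near}
\N(A_\lambda\setminus A)\le L^{-5}e^{-\gamma y},\qquad \N(A_\lambda\setminus B)=o(1/L)\,e^{-\gamma y}.
\end{equation}
Let $H_\lambda=(A_\lambda\cup B)\cap A$. By Lemma~\ref{lem:step}(i) applied to the nested sets $H_\lambda\subset A_\lambda\cup B$, we have $\N(\Phi^kA_\lambda\setminus\Phi^kH_\lambda)\le L^{-5}e^{-\gamma(x-m)}$.

Call a variable active if it belongs to $H_\lambda$. By~\eqref{near}, this has probability $\vartheta=o(1/(rL))$, so Proposition~\ref{prop:cert}(iii) applies. On $W_k\cap\Phi^kH_\lambda$, some $1$-certificate is active, by~\eqref{formula}. The event $W_k\cap\{D^1_k\le s\}$ does not depend on $\lambda$, so we count it only once:
\begin{align*}
e^{\gamma(x-m)}\N(H^+)&\le e^{\gamma\ell/L}+(1+o(1))\gamma r\big(\P(D^1_k\le s\mid W_k)+2^{-s}\#\cL\big)+L^{-5}\#\cL\\
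&\le1+(1+o(1))\frac{3\gamma\ell^2}{\pi^2(1-3\eps)L}.
\end{align*}
The second inequality is Proposition~\ref{prop:cert}(i), with $kp^2=O((\ln L)^4/L)$.

\emph{The intersection.} Now take $A=\cA_\Lambda(y+\ell/L)$ and $B=\cA_\Lambda(y+\ell/L+r)$, and define $H_\lambda$ by the same formula. The two bounds in~\eqref{near} hold for $B\setminus A_\lambda$ and $A\setminus A_\lambda$ respectively. The nested sets $A_\lambda\cap A\subset H_\lambda$ give $\N(\Phi^kH_\lambda\setminus\Phi^kA_\lambda)\le L^{-5}e^{-\gamma(x-m)}$. Call a variable active if it is not in $H_\lambda$. On $\Phi^kA\setminus\Phi^kH_\lambda\subset W_k$, some $0$-certificate is active. Bounding $\N(\Phi^kA\setminus H^-)$ as above, we find
\[
e^{\gamma(x-m)}\N(H^-)\ge1-(1+o(1))\frac{3\gamma\ell^2}{\pi^2(1-3\eps)L}.
\]

Consequently, the pairs $(H^+,\cA_\Lambda(x-m-w))$ and $(\cA_\Lambda(x-m+w),H^-)$ both satisfy the hypothesis of Proposition~\ref{prop:riccati} with $d\ge c\ell^2/L$. We also have $\bigcup_\lambda\cA_\lambda(x)\subset\Phi^mH^+$ and $\Phi^mH^-\subset\bigcap_\lambda\cA_\lambda(x)$. Proposition~\ref{prop:riccati}(i) with $j=m$ proves~\eqref{max}.

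Let $\Lambda\to\infty$ in~\eqref{max}, and sum over $x\in L^{-1}\mathbb Z\cap[-R,R]$. This gives
\[
\N\Big(|X_\infty|\le R-1,\ \max_{\lambda\in\cL}|X_\lambda-X_\infty|>w+1/L\Big)\le Ce^{-c\ell^2}.
\]
Along $L=(1+\eps)^i$, we have $\ell=\ln i+O(1)$, so the bound is summable. By monotonicity of $\bS(\tau_\lambda)$, passing from $\cL$ to all $\lambda\in[e^L,e^{(1+\eps)L}]$ costs at most $\kappa/L$. Since $R$ is arbitrary, the Borel--Cantelli lemma gives
\[
\limsup_{\lambda\to\infty}\frac{(\ln\lambda)\,|X_\lambda-X_\infty|}{(\ln\ln\ln\lambda)^2}\le\frac{3(1+\eps)}{\pi^2(1-4\eps)}\qquad\N\text{-a.e.}
\]
For $\lambda=T_n/\zeta$, we have $X_\lambda-X_\infty=Z_n/\ln n+O(n^{-1/3})$. Let $\eps\to0$.
\end{proof}

\subsection{The lower bounds}

\begin{proposition}\label{prop:lower}
Almost surely, $\limsup Z'_k/(\ln\ln k)^2\ge3/\pi^2$ and $\liminf Z'_k/(\ln\ln k)^2\le-3/\pi^2$.
\end{proposition}

\begin{proof}
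Fix $\eps\in(0,\frac14)$, $R>0$ and $\bb\in\{0,1\}$. Let $\N_R$ be the probability measure $\N(\,\cdot\mid|X_\infty|\le R)$, and recall~\eqref{Yk}. We consider the integers $k\in[K,K+\sqrt K]$ with $K\to\infty$, and we work in $\tau_\Lambda$ with $\Lambda=e^{3K/\kappa}$. Set
\[
r=r_k=(1-\eps)^3\,\frac{3\kappa(\ln\ln k)^2}{\pi^2k},\qquad s=\lceil(\ln k)^{1-\eps}\rceil,\qquad H(y)=\{\tau_{\lambda_k(y)}\ne\emptyset\}.
\]
The event $H(y)$ is hereditary, and $\Phi^kH(y)=\{Y_k\ge y\}$. For each of the $O(1/r)$ points $y\in\eps r\mathbb Z\cap[-R-1,R+1]$, define
\[
A=H(y),\quad B=H(y+r)\cup\Phi A,\quad H^1=H(y+r-\eps r)\cup\Phi A,\quad H^0=H(y+\eps r)\cup\Phi A .
\]
By Lemma~\ref{lem:step}(ii), $\N(\Phi A\setminus H(y+r))\le(\gamma r)^2\N(A)$. This has two consequences.

First, by Lemma~\ref{lem:step}(i), the events $\Phi^kB$, $\Phi^kH^1$ and $\Phi^kH^0$ differ from $\{Y_k\ge y+r\}$, $\{Y_k\ge y+r-\eps r\}$ and $\{Y_k\ge y+\eps r\}$ by sets of measure $O(r^2)$. Let $\mathcal E$ be the union of these exceptional sets over all $y$ and all $k$ considered. Then $\N(\mathcal E)=O(r_K\sqrt K)\to0$.

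Second, $(A,B)$ satisfies~\eqref{window} with $\rho\sim\gamma r$. Hence $kp\sim3(1-\eps)^3(\ln\ln k)^2/\pi^2$, and Proposition~\ref{prop:cert}(ii) gives $\N(W_k,\,D^\bb_k>s)=o(r)$, uniformly in $y$.

Let $y_k$ be the grid point such that $X_\infty-y_k\in[\eps r,2\eps r)$ if $\bb=1$, or $X_\infty-y_k\in[(1-2\eps)r,(1-\eps)r)$ if $\bb=0$. Call $k$ \emph{good} if, for $y=y_k$, the event $W_k$ occurs and $D^\bb_k\le s$. Since $kr\to\infty$, the proof of Theorem~\ref{thm:times}(i) shows that $\N_R(y_k\le Y_k<y_k+r)\to1$. The two consequences above, the second summed over $y$, now give $\N_R(k\text{ is good})\to1$. By Markov's inequality, at least $\sqrt K/2$ indices are good with probability tending to one.

Consider the intervals $\mathcal I_k=(\lambda_k(y_k+r_k),\lambda_k(y_k)]$. They are disjoint for large $K$, since $\kappa\ln\lambda$ is within $r_k$ of $k-X_\infty$ for $\lambda\in\mathcal I_k$. They are determined by $X_\infty$, and hence by $(\tau_\lambda)_{\lambda\ge\Lambda}$. Condition on this process and on the position of every birth time relative to the endpoints of the intervals. This determines which indices are good, and their formulas. By Lemma~\ref{lem:poisson}, the birth times that lie in the intervals remain independent, each uniform in its interval.

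Let $k$ be good, and choose a $\bb$-certificate of size at most $s$. Each of its variables is in $A\setminus B$. It therefore contains exactly one leaf born by time $\lambda_k(y_k)$, and that leaf is born in $\mathcal I_k$. Its birth time puts the variable in $H^1$ with conditional probability at least $\eps/2$, and outside $H^0$ with conditional probability at least $\eps/2$. Call $k$ \emph{successful} if all variables of the certificate are in $H^1$ (when $\bb=1$), or all are outside $H^0$ (when $\bb=0$).

Good indices succeed independently, each with probability at least $(\eps/2)^s\ge K^{-1/4}$. So some index is successful with probability tending to one. By~\eqref{formula}, outside $\mathcal E$, a successful index satisfies
\[
Y_k-X_\infty\ge(1-3\eps)r_k\quad(\bb=1),\qquad Y_k-X_\infty\le-(1-3\eps)r_k\quad(\bb=0).
\]
Each of these inequalities thus holds for infinitely many $k$, $\N_R$-a.s. Use~\eqref{YZ}, and let $R\to\infty$ and $\eps\to0$.
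\end{proof}

\subsection{Conclusion}
By definition, $\kappa Z'_k/k=k-\kappa\ln N_k-\Sigma$. Since $S_{N_k-1}<k\le S_{N_k}$, equation~\eqref{Zn} gives
\[
\frac{Z_{N_k-1}}{\ln(N_k-1)}-\frac\kappa{N_k-1}\le\frac{\kappa Z'_k}k\le\frac{Z_{N_k}}{\ln N_k}.
\]
Almost surely, $\ln N_k\sim k/\kappa$ and $\ln\ln\ln N_k\sim\ln\ln k$. Hence Proposition~\ref{prop:upper} implies $\limsup|Z'_k|/(\ln\ln k)^2\le3/\pi^2$. In the other direction, Proposition~\ref{prop:lower} implies that the upper limit of $Z_n/(\ln\ln\ln n)^2$ is at least $3/\pi^2$, and that its lower limit is at most $-3/\pi^2$. This proves Theorems~\ref{thm:lil} and~\ref{thm:times}(ii).\qed

\end{document}
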